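# Finite-N Relations for the Observable Algebras of the Rational and Trigonometric Euler-Calogero-Moser Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give Poisson presentations of the observable algebras of the $N$-particle Euler-Calogero-Moser models, rational and trigonometric, for any number of spin components and any coupling. Every relation follows by brackets and products from $\mathrm{Tr}\,1=N$ and one Newton identity. We deduce a presentation of the quantum rational algebra. We also prove the one-relation conjecture of Eshmatov, García-Martínez, Normatov and Turdibaev, and show that its homogeneous form fails for five commuting particles.

## 1 Introduction

The Euler-Calogero-Moser (ECM) models [1] describe $N$ particles on a line, each carrying an $r$-component spin. Avan and Billey [2] showed that normal-ordered traces of the Lax, position and spin matrices generate a polynomial Poisson algebra. They noted that these generators are dependent at finite $N$, but did not determine the relations.

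Two lines of work have advanced the problem. When $N$ is a free parameter, the quantum rational algebra is the deformed double current algebra [3, 4, 5]. A presentation and a basis of this algebra are known, and it maps onto the $N$-particle algebra [6, 7]. At fixed $N$, the Procesi-Razmyslov theorem [8] supplies infinitely many classical relations, one for each $(N+1)$-tuple of words; see [9] for commuting matrices. Short presentations were found for $r=1$ and $N=2,3,4$ [10, 11, 12]. The idea of producing relations from one another by Poisson brackets comes from [12, 13]. It is conjectured in [12] that for $r=1$ a single Cayley-Hamilton relation always suffices. Similar generation statements occur for $\mathcal W_{1+\infty}$ at integer central charge and for affine Grassmannian slices [14].

We prove here that, for all $N$, all $r$ and all couplings, the relations are generated as a Poisson ideal by
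$$\mathrm{Tr}\,1=N,\qquad e_{N+1}(Q)=0 .$$
Here $e_{N+1}(Q)$ is the elementary symmetric function of the positions, written as a polynomial in $\mathrm{Tr}\,Q,\dots,\mathrm{Tr}\,Q^{N+1}$. It involves neither momenta nor spins. This is Proposition 4 in the rational case and Proposition 7 in the trigonometric case. Proposition 5 is the quantum version, and Proposition 6 settles the conjecture of [12].

All these results rest on one identity, which we establish first. Take $M\times M$ complex matrices $Q,L$, columns $\xi^a$ and rows $\eta^a$, with $0\le a<r$. The canonical bracket is fixed by writing $\delta_H=\{H,\cdot\}$ and
$$\delta_HQ=\frac{\partial H}{\partial L},\quad \delta_HL=-\frac{\partial H}{\partial Q},\quad \delta_H\xi^a=\frac{\partial H}{\partial \eta^a},\quad \delta_H\eta^a=-\frac{\partial H}{\partial \xi^a},$$
where gradients are taken for the trace pairing. Define
$$u_{ri+a}=L^i\xi^a,\qquad v_{ri+r-1-a}=\eta^aL^i,\qquad H_m=\sum_{a=0}^{r-1}\eta^au_{a+m}\quad(m\ge1). \tag{1}$$
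The term of $H_m$ with $a+m=rn+b$ is $\eta^aL^n\xi^b$. Hence the derivations $\delta_m=\delta_{H_m}$ act by
$$\delta_mL=0,\quad \delta_mu_k=u_{k+m},\quad \delta_mv_l=-v_{l+m},\quad \delta_mQ=\sum_{k+l=m-1}u_kv_l , \tag{2}$$
and they commute. We give $\delta_m$ weight $m$ and set $G=(z-Q)^{-1}$.

**Proposition 1.** *For any indices $k_1,\dots,k_d,l_1,\dots,l_d\ge0$ there is a polynomial $P$ of weight $\sum(k_i+l_i+1)$, independent of $M$, such that*
$$P(\delta_1,\delta_2,\dots)\det(z-Q)=\det(z-Q)\,\det\big(-v_{l_i}Gu_{k_j}\big)_{i,j=1}^d . \tag{3}$$

**Proof.** Consider the exterior algebra on symbols $\hat u_k,\hat v_l$ with $k,l\ge0$. Let $\Lambda$ be the span of the monomials with equally many $\hat u$'s and $\hat v$'s. Define a linear map $\tau$ on $\Lambda$ by sending $\hat u_{k_1}\hat v_{l_1}\cdots\hat u_{k_d}\hat v_{l_d}$ to the right-hand side of (3). In particular $\tau(1)=\det(z-Q)$.

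Under a rank-one variation $\delta Q=uv$ we have $\delta G=GuvG$ and $\delta\det(z-Q)=-(vGu)\det(z-Q)$. By the expansion of a bordered determinant, the variation of the right-hand side of (3) is the same expression with one more row $v$ and one more column $u$.

Therefore (2) gives $\delta_m\tau=\tau B_m$, where $B_m$ is the sum of two operators. One is the even derivation $\hat u_k\mapsto\hat u_{k+m}$, $\hat v_l\mapsto-\hat v_{l+m}$. The other is multiplication by $\sum_{k+l=m-1}\hat u_k\hat v_l$.

For $k\ge0$ put
$$\psi_k=\hat u_k,\qquad \psi^*_k=\partial/\partial\hat u_k,\qquad \psi_{-1-k}=\partial/\partial\hat v_k,\qquad \psi^*_{-1-k}=\hat v_k .$$
Then $\Lambda$ is the charge-zero Fock space of these free fermions, and $B_m=\sum_{i\in\mathbb Z}\psi_{i+m}\psi_i^*$. The boson-fermion correspondence [15] states that $P\mapsto P(B_1,B_2,\dots)\cdot1$ is a graded isomorphism from the polynomial ring onto $\Lambda$. Take for $P$ the preimage of the given monomial. $\Box$

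It is known that (2) are the matrix KP flows and that $\det(z-Q)$ is a tau function [16]. In that language, (3) is Sato's description of Plücker coordinates as Schur derivatives of the tau function. We use it to carry a relation on $Q$ alone over to the spin variables.

## 2 The rational Euler-Calogero-Moser model

Put $F^{ab}=\xi^b\eta^a$ and $F=\sum_aF^{aa}$. On the surface $F_{ii}=\alpha$ the Hamiltonian is
$$\tfrac12\mathrm{Tr}L^2=\frac12\sum_ip_i^2-\frac12\sum_{i\ne j}\frac{F_{ij}F_{ji}}{(q_i-q_j)^2},$$
where $Q=\mathrm{diag}(q_i)$, $L_{ii}=p_i$ and $L_{ij}=-F_{ij}/(q_i-q_j)$. Up to conjugation, these are the solutions of the moment map constraint
$$[L,Q]=F-\alpha \tag{4}$$
for which $Q$ has simple spectrum. We fix any $\alpha\in\mathbb C$, including $0$. The algebra $A_M$ of $M$-particle observables is the ring of $GL(M)$-invariant polynomials in $Q,L,\xi,\eta$ modulo (4).

Let $\mathcal A\subset\prod_{M\ge1}A_M$ be generated by the traces of words in $Q,L,F^{ab}$, including $t=\mathrm{Tr}\,1$. Thus an identity in $\mathcal A$ is one that holds modulo (4) for every matrix size. The bracket of two traces is given by a formula independent of $M$, so $\mathcal A$ is a Poisson algebra. Our aim is to find the kernel $I_N$ of $\mathcal A\to A_N$.

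We first recall two essentially known facts. The generators of [2] are
$$W_{n,m}=\mathrm{Tr}\,L^nQ^m,\qquad \tilde F^{ab}_{n,m}=\mathrm{Tr}\,L^nQ^m\Big(F^{ab}-\frac{\delta_{ab}}rF\Big),\qquad n,m\ge0. \tag{5}$$
We keep $r^2-1$ independent components of each $\tilde F_{n,m}$.

**Proposition 2** (cf. [2, 6]). *(a) If $w$ is a word in $Q,L$, then $w\xi^b$ is an $\mathcal A$-linear combination of the $Q^mu_k$, and $\eta^aw$ is an $\mathcal A$-linear combination of the $v_lQ^m$.*

*(b) $\mathcal A$ is the polynomial ring on the generators (5).*

**Proof.** By (4), exchanging adjacent letters $L$ and $Q$ produces terms with one $L$ fewer. A letter $F$ cuts a word in two, since $Fx=\sum_a\xi^a(\eta^ax)$. Induction on the number of $L$'s proves (a). It also expresses every trace through the $W_{n,m}$ and the $\mathrm{Tr}\,L^nQ^mF^{ab}$. The trace over $a=b$ is eliminated by
$$0=\mathrm{Tr}\,[L^{n+1}Q^m,Q]=(n+1)\,\mathrm{Tr}\,L^nQ^m(F-\alpha)+\text{terms with fewer than $n$ letters }L .$$

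For independence, take $Q$ diagonal. The parts of (5) of top degree in the momenta are $\sum_ip_i^nq_i^m$ and $\sum_ip_i^nq_i^m\tilde\sigma_i^{ab}$, where $\tilde\sigma_i$ is the traceless part of $\sigma_i^{ab}=\eta^a_i\xi^b_i$. The triples $(p,q,\sigma)$ with $\mathrm{rank}\,\sigma\le1$ and $\mathrm{tr}\,\sigma=\alpha$ form an irreducible variety.

Any $D$ of the non-constant one-particle functions just listed are linearly independent modulo constants. The images of the differential of the corresponding map to $\mathbb C^D$, taken at $D$ suitable points, therefore span $\mathbb C^D$. Hence the sums over $M\ge D$ particles are algebraically independent. The top part of a relation among (5) would be a relation among these sums, with $t=M$, for all large $M$. So it is zero. $\Box$

Let $T_n(X_1,\dots,X_n)$ be the coefficient of $s_1\cdots s_n$ in $\det(1+\sum s_iX_i)$. It is symmetric and multilinear, and it is a polynomial in traces which does not depend on $M$. We write $X^{(k)}$ for an argument repeated $k$ times, and set
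$$e_n(X)=\frac{T_n(X^{(n)})}{n!},\qquad e_n=e_n(Q),\qquad \Delta=\det(1-Q/z)=\sum_{n\ge0}(-z)^{-n}e_n .$$
Let $x_i$ be columns and $y_i$ rows. Taking the coefficient of $\lambda_1\cdots\lambda_d$ in $\det\big(1-(Q+\sum\lambda_ix_iy_i)/z\big)$ gives
$$\Delta\,\det(-y_iGx_j)=\sum_{n\ge d}\frac{(-z)^{-n}}{(n-d)!}\,T_n\big(x_1y_1,\dots,x_dy_d,Q^{(n-d)}\big). \tag{6}$$

**Proposition 3** (Procesi, Razmyslov). *The map $\mathcal A\to A_N$ is onto. As an ordinary ideal, $I_N$ is generated by $t-N$ and the $T_{N+1}(X_1,\dots,X_{N+1})$, where the $X_i$ are words in $Q,L,F^{ab}$.*

**Proof.** Without the constraint, these are the two fundamental theorems for invariants of matrices, vectors and covectors [8]. Since $GL(N)$ is reductive, an invariant in the ideal of (4) has the form $\mathrm{Tr}\,C([L,Q]-F+\alpha)$ with $C$ covariant. Such a $C$ is a combination of words with invariant coefficients. These expressions already vanish in $\mathcal A$. $\Box$

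We can now state the main result.

**Proposition 4.** *For all $N,r\ge1$ and all $\alpha$, $I_N$ is the Poisson ideal of $\mathcal A$ generated by $t-N$ and $e_{N+1}$.*

**Proof.** Call this Poisson ideal $J$. Clearly $J\subset I_N$. We show in three steps that $J$ contains the generators listed in Proposition 3.

*Step 1: positions.* For $H=\mathrm{Tr}\,LQ^2$ we have $\delta_HQ=Q^2$, so
$$\delta_He_n=e_1e_n-(n+1)e_{n+1}.$$
Hence $e_n\in J$ for all $n>N$.

*Step 2: spins.* Let $\mathcal N\subset\mathcal A((z^{-1}))$ consist of the series whose coefficient of $z^{-n}$ lies in $J$ for every $n>N$. It is an $\mathcal A[z]$-module, it is stable under the $\delta_m$, and it contains $\Delta$ by Step 1. By Proposition 1, it contains the product of $\Delta$ with every minor of the matrix $(v_lGu_k)$.

Now let $x_j=w_j\xi^{b_j}$ and $y_i=\eta^{a_i}w'_i$ for arbitrary words $w_j,w_i'$ in $Q,L$. Since $QG=zG-1$,
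$$v_lQ^mGQ^{m'}u_k\in z^{m+m'}\,v_lGu_k+\mathcal A[z].$$
Proposition 2(a) then gives $(y_iGx_j)=C_1\Gamma C_2+C_3$, where $\Gamma$ is a finite block of $(v_lGu_k)$ and the $C_i$ are matrices over $\mathcal A[z]$. By the Laplace and Cauchy-Binet formulas, $\det(y_iGx_j)$ is an $\mathcal A[z]$-combination of minors of $\Gamma$, the empty minor included. So the series (6) lies in $\mathcal N$.

Call a word a *spin word* if it contains a letter $F^{ab}$. A spin word is an element of $\mathcal A$ times a matrix $xy$ of the above form. The coefficient of $z^{-N-1}$ in (6) therefore gives
$$T_{N+1}(\Phi_1,\dots,\Phi_d,Q^{(N+1-d)})\in J\qquad\text{for all spin words }\Phi_i,\quad 0\le d\le N+1. \tag{7}$$

*Step 3: momenta.* We prove by induction on $k$ that
$$T_{N+1}(X_1,\dots,X_k,\Phi_1,\dots,\Phi_d,Q^{(N+1-k-d)})\in J \tag{8}$$
for all $d\le N+1-k$, all words $X_i$ and all spin words $\Phi_j$. The case $k=0$ is (7).

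Assume (8) for $k$, and let $k+d\le N$. Apply $\delta_H$ to (8), with $H=\mathrm{Tr}\,Q^mL^{n+1}$. This derivation kills $\xi$ and $\eta$, so it sends spin words to sums of spin words. The terms in which it acts on an $X_i$ or a $\Phi_j$ thus lie in $J$ by hypothesis. What remains is
$$(N+1-k-d)\;T_{N+1}(X_1,\dots,X_k,\delta_HQ,\Phi_1,\dots,\Phi_d,Q^{(N-k-d)})\in J,$$
where $\delta_HQ=\sum_{i=0}^nL^iQ^mL^{n-i}$.

By (4), a word with $m$ letters $Q$ and $n$ letters $L$ differs from $\delta_HQ/(n+1)$ by spin words and by words with fewer $L$'s. Hence every word is a linear combination of matrices $\delta_HQ$ and of spin words. For $X_{k+1}=\delta_HQ$ we have just proved (8). For a spin word $X_{k+1}$ it is the induction hypothesis with $d+1$ in place of $d$.

The case $k=N+1$ and Proposition 3 give $I_N\subset J$. $\Box$

We draw two consequences, and both use the following filtration. Give $Q,L,\xi,\eta$ degree one. The constraint (4) is homogeneous when $\alpha$ has degree two, so the top-degree part of any formula is the corresponding formula at $\alpha=0$.

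The entries of $[L,Q]-F$ form a regular sequence [17]. Consequently the associated graded algebra of $A_M$ is $A_M|_{\alpha=0}$. The same holds for the quantum Hamiltonian reduction $\mathcal O_M$ at any value of its parameter.

**1. The quantum algebra.** Let $\mathbb A$ be the deformed double current algebra of $gl(r)$ presented in [6], with $\epsilon_1=1$ and any $\epsilon_2$. We denote its scalar and traceless generators by $\hat W_{n,m}$ and $\hat F^{ab}_{n,m}$, and use two results of [6, 7].

- Ordered monomials in these generators span $\mathbb A$.
- For each $M$ there is a surjection $\pi_M:\mathbb A\to\mathcal O_M$ sending the generators to the quantized, Weyl-ordered versions of (5).

Let $\hat e_{N+1}$ be the polynomial $e_{N+1}$ with $\hat W_{0,m}$ substituted for $\mathrm{Tr}\,Q^m$.

**Proposition 5.** *The kernel of $\pi_N$ is the two-sided ideal generated by $\hat W_{0,0}-N$ and $\hat e_{N+1}$.*

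**Proof.** Weyl ordering changes (5) by terms with fewer $L$'s, so the Weyl-ordered traces are also free generators of $\mathcal A|_{\alpha=0}$. Give $\hat W_{n,m}$ degree $n+m$ and $\hat F_{n,m}$ degree $n+m+2$.

Let $x$ be a nontrivial combination of ordered monomials, of top degree $d$. By Proposition 2(b), its top part is nonzero in some $A_M|_{\alpha=0}$. Hence $d=\max_M\deg\pi_M(x)$. The degree therefore defines an algebra filtration of $\mathbb A$, and $\mathrm{gr}\,\mathbb A=\mathcal A|_{\alpha=0}$ as Poisson algebras.

Let $\mathbb J\subset\ker\pi_N$ be the stated ideal. Then $\mathrm{gr}\,\mathbb J$ is a Poisson ideal containing $t-N$ and $e_{N+1}$, so it contains $I_N|_{\alpha=0}$ by Proposition 4. Since $\mathrm{gr}\,\mathcal O_N=A_N|_{\alpha=0}$, the symbol of any $x\in\ker\pi_N$ lies in $I_N|_{\alpha=0}$. Subtracting an element of $\mathbb J$ lowers the degree of $x$, and induction concludes. $\Box$

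Adding these two relations to those of [6] thus presents $\mathcal O_N$ for every value of the parameter. For $r=1$, $\mathcal O_N$ is the spherical rational Cherednik algebra of $S_N$ [10, 17].

**2. Finitely many generators.** Let $r=1$. Then $A_N$ is the coordinate ring of the Calogero-Moser space if $\alpha\neq0$, and of the invariant commuting variety $(\mathbb C^2)^N/S_N$ if $\alpha=0$ [17].

Put $\mathcal P=\mathcal A/(t-N)$, and let $I\subset\mathcal P$ be the image of $I_N$. Let $\bar Q,\bar L$ be the traceless parts of $Q,L$. Let $S$ be the polynomial ring on the $\mathrm{Tr}\,\bar L^n\bar Q^m$ with $2\le n+m\le N$. For $d>N$, let $E_d\subset I$ be spanned by the coefficients of $e_d(x\bar Q+y\bar L)$ as a polynomial in $x,y$. A triangular change of generators gives
$$\mathcal P=\mathbb C[\mathrm{Tr}\,Q,\mathrm{Tr}\,L]\otimes S\otimes\mathrm{Sym}\Big(\bigoplus_{d>N}E_d\Big).$$
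Brackets with $\mathrm{Tr}\,Q$ and $\mathrm{Tr}\,L$ preserve $I$ and act as partial derivatives on the first factor. So $I$ is generated by the $E_d$ and by $I_S=I\cap S$, and
$$A_N=\mathbb C[\mathrm{Tr}\,Q,\mathrm{Tr}\,L]\otimes S/I_S .$$

Following [12], lift the bracket of $S/I_S$ to an antisymmetric biderivation of $S$ which lowers degrees by at least two. The lift need not satisfy the Jacobi identity. A relation *bracket-generates* $I_S$ if $I_S$ is the smallest ideal which contains it and is closed under bracketing with $S$.

The conjecture of [12], verified there for $N\le4$, is that a single relation obtained from the Cayley-Hamilton theorem bracket-generates $I_S$. Define
$$\chi_n(X)=\sum_{i=0}^n(-1)^ie_i(X)X^{n-i}. \tag{9}$$
For $d>N$, the Cayley-Hamilton theorem gives $\mathrm{Tr}\,\bar L^2\chi_{d-1}(\bar Q)\in I$. Let $\rho_d\in I_S$ be obtained from it by setting all the $E_k$ to zero. For $N=4$, $\rho_5$ is up to a factor the relation used in [12].

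**Proposition 6.** *For any lift of the bracket:*

*(a) if $N\ge6$, then $\rho_{N+1}$ bracket-generates $I_S$ for every $\alpha$;*

*(b) if $N=5$, then $\rho_6+\rho_7$ bracket-generates $I_S$ for every $\alpha$;*

*(c) if $N=5$ and $\alpha=0$, no homogeneous relation bracket-generates $I_S$.*

**Proof.** We take $\alpha=0$ until the last step. For $f,f_i\in\mathbb C[q,p]$ write
$$W(f)=\sum_if(q_i,p_i),\qquad [f_1,\dots,f_n]=\sum_{i_1,\dots,i_n\ \mathrm{distinct}}\ \prod_kf_k(q_{i_k},p_{i_k}).$$
The second expression is $T_n$ evaluated on diagonal matrices. We have $\{W(f),W(g)\}=W(\{f,g\})$ and
$$W(g)\,[f_1,\dots,f_n]=[f_1,\dots,f_n,g]+\sum_i[f_1,\dots,gf_i,\dots,f_n]. \tag{10}$$
As $\{f_i\}$ runs over multisets of non-constant monomials, the $[f_1,\dots,f_n]$ form a basis of $\mathcal P$. Those with $n>N$ form a basis of $I$. By (10), the part of $[f_1,\dots,f_n]$ linear in the generators is $(-1)^{n-1}(n-1)!\,W(f_1\cdots f_n)$.

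*Step 1: reduction to a module.* Let $\mathfrak m\subset\mathcal P$ be the ideal of elements of positive degree, and put $\mathcal K=I/\mathfrak mI$. Then
$$\mathcal K=\mathcal K'\oplus\bigoplus_{d>N}E_d,\qquad \mathcal K'=I_S/(\mathfrak m\cap S)I_S ,$$
and $\mathcal K'$ consists of the classes with zero linear part.

Let $\mathfrak g=\bigoplus_{j\ge2}\mathfrak g_j$, where $\mathfrak g_j$ is the space of forms of degree $j$ in $q,p$. This Lie algebra acts on $\mathcal K$ and $\mathcal K'$ by $\delta_f=\{W(f),\cdot\}$. It is generated by $\mathfrak g_2=sl(2)$ and $\mathfrak g_3$, because $\{q^2p,q^j\}=jq^{j+1}$.

Brackets with $\mathfrak m^2$ vanish on $\mathcal K$, and $T_d$ takes values in $I$ for $d>N$. The bars on $Q,L$ may therefore be dropped when working in $\mathcal K$. Since $I_S\subset\mathfrak m^2$, the lifted and the true bracket of a generator with an element of $I_S$ agree modulo $\mathfrak mI$.

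It follows that relations can bracket-generate $I_S$ only if their classes generate the $\mathfrak g$-module $\mathcal K'$. For homogeneous relations and a homogeneous lift, the converse holds by the graded Nakayama lemma.

*Step 2: generators of $\mathcal K'$.* For $d>N$, the element
$$R_d=d\,[p^2,q^{(d-1)}]+[p,p,q^{(d-1)}] \tag{11}$$
has zero linear part. Its first term is a nonzero multiple of $\mathrm{Tr}\,L^2\chi_{d-1}(Q)$, and its second term lies in $E_{d+1}$. So in $\mathcal K$ it is a nonzero multiple of $\rho_d$. Let $\mathcal K''\subset\mathcal K'$ be the submodule generated by all the $R_d$.

The $sl(2)$-module $\mathfrak g_3\otimes E_d$ is generated by $p^3\otimes[q^{(d)}]$, the product of a lowest and a highest weight vector. Moreover
$$\delta_{p^3}[q^{(d)}]=3d\,[p^2,q^{(d-1)}]\in 3R_d+E_{d+1}.$$
Hence $\mathcal K''+\sum E_d$ is a $\mathfrak g$-submodule.

The element $e_{N+1}$ commutes in $\mathcal P$ with $W(q)$ and $W(p)$. By Proposition 4 and the Poincaré-Birkhoff-Witt theorem, it therefore generates $\mathcal K$ over $\mathfrak g$. Thus $\mathcal K''+\sum E_d=\mathcal K$, and $\mathcal K''=\mathcal K'$.

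*Step 3: a recursion.* Put $a=[p^2,q^{(d)}]$ and $b=[p,p,q^{(d)}]$, so that $R_{d+1}=(d+1)a+b$. Apply (10) to the four elements
$$W(p^2)[q^{(d)}],\quad W(q)[p^2,q^{(d-1)}],\quad W(p)[p,q^{(d)}],\quad W(q)[p,p,q^{(d-1)}]$$
of $\mathfrak mI$. In $\mathcal K$ this gives
$$\begin{aligned}
d\,[qp^2,q^{(d-1)}]&=-a, & (d-1)[p^2,q^2,q^{(d-2)}]&=-a-[qp^2,q^{(d-1)}],\\
d\,[p,qp,q^{(d-1)}]&=-a-b, & (d-1)[p,p,q^2,q^{(d-2)}]&=-b-2[p,qp,q^{(d-1)}].
\end{aligned}$$
The derivation $\delta_{q^2p}$ sends $q$ to $q^2$ and $p$ to $-2qp$. Hence
$$\delta_{q^2p}[p^2,q^{(d-1)}]=\frac{5-d}{d}\,a,\qquad \delta_{q^2p}[p,p,q^{(d-1)}]=\frac6d\,a+\frac{6-d}d\,b,$$
and so
$$\delta_{q^2p}R_d=\frac{6-d}{d}\,R_{d+1}. \tag{12}$$
The coefficient vanishes only at $d=6$. Thus $\mathcal K'$ is generated by $R_{N+1}$ if $N\ge6$, and by $R_6,R_7$ if $N=5$.

*Step 4: proof of (c).* Let $N=5$, and write $(j)$ for the $sl(2)$-module of binary forms of degree $j$. The basis of $I$ gives its components of degrees 6, 7 and 8:
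$$(6),\qquad (7)+(2)\otimes(5),\qquad (8)+(2)\otimes(6)+(3)\otimes(5)+\mathrm{Sym}^2(2)\otimes(4).$$
In degree 7, $\mathfrak mI$ equals $(1)\otimes(6)$. So $\mathcal K'$ starts in degree 7 with one copy of $(3)$, whose highest weight vector is $R_6$.

In degree 8, $I$ contains four copies of $(4)$. In that degree $\mathfrak mI$ is a quotient of $\big((2)+(2)\big)\otimes(6)+(1)\otimes\big((7)+(3)\big)$, which contains three. Hence $\mathcal K'$ has a nonzero vector of degree 8 and weight 4.

A homogeneous generator of $\mathcal K'$ must have degree 7, so it generates the same submodule as $R_6$. The part of that submodule of degree 8 and weight 4 is spanned by $\delta_{q^2p}R_6$ and $\delta_{q^3}\delta_{p^2}R_6$. The first vector vanishes by (12).

For the second, note that the $W(q^m)$ and $W(pq^{m-1})$ with $1\le m\le N$ are algebraically independent in $A_N$: their Jacobian is a nonzero multiple of a squared Vandermonde determinant. So $\mathcal K'$ has no component of degree one in $p$, and $\delta_{q^3}R_6=0$. Then $\delta_{q^3}\delta_{p^2}R_6$ is a multiple of $\delta_{q^2p}R_6=0$. The submodule is therefore proper, which proves (c).

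*Step 5: proof of (a) and (b).* Let $\alpha$ and the lift be arbitrary, and let $I'\subset I_S$ be bracket-generated by the stated relation.

In case (b), $I'$ contains $\rho_6$ and $\rho_7$ separately. Indeed there are no relations of degree at most $N$, so the lifted bracket with $\mathrm{Tr}\,\bar L\bar Q$ is the true one. It has eigenvalues 3 and 4 on $\rho_6$ and $\rho_7$.

The top-degree part of the lift is a homogeneous lift for $\alpha=0$, and $\mathrm{gr}\,I'$ is closed under it. By Steps 1–3, $\mathrm{gr}\,I'$ contains $I_S|_{\alpha=0}$. This in turn contains $\mathrm{gr}\,I_S$, since $\mathrm{gr}\,A_N=A_N|_{\alpha=0}$. Hence $I'=I_S$. $\Box$

## 3 The trigonometric Euler-Calogero-Moser model

The interaction is now $F_{ij}F_{ji}/\sinh^2(q_i-q_j)$. The observables of [2] are traces of words in the $F^{ab}$, the matrices $K^{\pm1}=\mathrm{diag}(e^{\pm2q_i})$, and the Lax matrix
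$$(L_{\rm tr})_{ii}=p_i+\alpha,\qquad (L_{\rm tr})_{ij}=\frac{2F_{ij}}{1-e^{2(q_i-q_j)}} .$$
In this section we put $Q=K$ and $L=\frac12L_{\rm tr}K^{-1}$. These matrices have the form given in Section 2, with canonical coordinates $e^{2q_i}$ and $\frac12(p_i+\alpha)e^{-2q_i}$. The algebra of observables is therefore $A_M^{\rm tr}=A_M[(\det Q)^{-1}]$.

Let $\mathcal A^{\rm tr}\subset\prod_MA^{\rm tr}_M$ be generated by the traces of words in $Q^{\pm1},L,F^{ab}$. The commutator $[L,Q^{-1}]=-Q^{-1}(F-\alpha)Q^{-1}$ contains no $L$, so Proposition 2 and its proof hold with $m\in\mathbb Z$. The generators with $m<0$ are independent of the others, yet they require no further relation.

**Proposition 7.** *For all $N,r\ge1$ and all $\alpha$, the kernel of $\mathcal A^{\rm tr}\to A_N^{\rm tr}$ is the Poisson ideal generated by $t-N$ and $e_{N+1}$.*

**Proof.** Call this ideal $J$, and write $\equiv$ for equality modulo $J$. By Proposition 4, $J$ contains $I_N$. Put $c_n=(-1)^ne_n$ and $\chi_n=\chi_n(Q)$. Then
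$$\chi_n=Q\chi_{n-1}+c_n,\qquad \Delta G=\sum_{n\ge0}z^{-n-1}\chi_n,\qquad \delta_Hc_n=-\mathrm{Tr}\,\chi_{n-1}\delta_HQ ,$$
and consequently
$$\delta_Hc_N-c_N\,\mathrm{Tr}\,Q^{-1}\delta_HQ=-\mathrm{Tr}\,Q^{-1}\chi_N\,\delta_HQ . \tag{13}$$
The translation $\partial=\delta_{\mathrm{Tr}L}$ kills the $u_k$ and $v_l$, and satisfies
$$\partial Q=1,\qquad \partial c_n=-(t-n+1)c_{n-1},\qquad \partial\chi_N=(N-t)\chi_{N-1}.$$

*Step 1.* We claim that
$$v_lQ^j\chi_Nu_k\in J\qquad\text{for all }k,l\ge0,\ j\in\mathbb Z. \tag{14}$$
For $j\ge0$ this element lies in $I_N$. For fixed $k,l$, the cases $j<-1$ follow from $j=-1$ by applying $\partial$. We treat $j=-1$ by induction on $m=k+l+1$, assuming (14) for all smaller values of $k+l+1$.

Take $H=\sum_a\eta^aQ^{-1}u_{a+m}$. As in (2), $\delta_HQ=\sum_{k+l=m-1}u_k\tilde v_l$, where $\tilde v_l=\eta^aQ^{-1}L^i$ when $v_l=\eta^aL^i$. Reordering lowers the number of $L$'s. Hence $\tilde v_l-v_lQ^{-1}$ is an $\mathcal A^{\rm tr}$-combination of rows $v_{l'}Q^j$ with $l'<l$. The induction hypothesis now gives
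$$0\equiv-\delta_Hc_{N+1}=\sum_{k+l=m-1}\tilde v_l\chi_Nu_k\equiv\sum_{k+l=m-1}v_lQ^{-1}\chi_Nu_k=\mathrm{Tr}\,Q^{-1}\chi_N\,\delta_mQ .$$
The same trace with $\delta_n$ in place of $\delta_m$, for $n<m$, lies in $J$ by hypothesis. So (13) yields
$$\delta_nc_N\equiv\theta_nc_N\quad(1\le n\le m),\qquad\text{where }\theta_n=\mathrm{Tr}\,Q^{-1}\delta_nQ .$$

For every matrix size we also have $\delta_n\det Q=\theta_n\det Q$. Let $P$ be a polynomial of weight $m$ in the $\delta_n$. The Leibniz rule produces one element $f\in\mathcal A^{\rm tr}$ such that
$$P\det Q=f\det Q\qquad\text{and}\qquad Pc_N\equiv fc_N .$$
Choose for $P$ the polynomial of Proposition 1 with $d=1$ and $k+l+1=m$. At $z=0$, (3) gives $f=v_lQ^{-1}u_k$. After division by $z^M$, its coefficient of $z^{-N}$ gives $Pc_N=-v_l\chi_{N-1}u_k$. Therefore
$$v_lQ^{-1}\chi_Nu_k=v_l\chi_{N-1}u_k+c_N\,v_lQ^{-1}u_k\equiv0 ,$$
which proves (14).

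*Step 2.* We have $\mathrm{Tr}\,\chi_NX\in J$ for every word $X$. As in the proof of Proposition 4, $X$ is a combination of spin words and of matrices $\delta_HQ$ with $H=\mathrm{Tr}\,Q^jL^{n+1}$, $j\in\mathbb Z$. For a spin word, the assertion follows from (14) and Proposition 2(a). For $X=\delta_HQ$, the trace equals $-\delta_Hc_{N+1}\in J$.

*Step 3.* By (13) and Step 2, $J+(c_N)$ is a Poisson ideal. It contains $\partial^Nc_N\equiv(-1)^NN!$, so $c_N$ is invertible modulo $J$. Step 2 then gives
$$\mathrm{Tr}\,Q^{-1}X\equiv-c_N^{-1}\,\mathrm{Tr}\,\chi_{N-1}X ,$$
which removes the letters $Q^{-1}$ from a trace one at a time.

Hence the natural map from $A_N^{\rm tr}=(\mathcal A/I_N)[c_N^{-1}]$ to $\mathcal A^{\rm tr}/J$ is onto. Its composition with the projection $\mathcal A^{\rm tr}/J\to A_N^{\rm tr}$ is the identity. Both maps are therefore isomorphisms. $\Box$

## 4 Conclusion

In both ECM models, the $N$-particle algebra is obtained from the polynomial Poisson algebra of normal-ordered traces by fixing $\mathrm{Tr}\,1=N$ and imposing the Newton identity of degree $N+1$ with its Poisson consequences. This accounts for all the finite-size degeneracies noted in [2]. The same two relations define the quantum rational algebra as a quotient of the deformed double current algebra.

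For $r=1$, one Cayley-Hamilton relation bracket-generates all relations among the finitely many generators, as conjectured in [12]. For the commuting variety it can be chosen homogeneous exactly when $N\neq5$.

Two questions remain open. We have not decided whether $\rho_6$ alone suffices for the Calogero-Moser space with $N=5$. Nor have we determined how many relations are needed for $r>1$ once the redundant generators are eliminated.
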